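\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Capillary minimal surfaces with arbitrary boundary curves]{Capillary minimal surfaces outside a convex body with arbitrary boundary curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that capillary minimal surfaces of finite total curvature outside a convex body lose all rigidity once their end is allowed to be immersed. For every contact angle and every compact bordered Riemann surface, each immersion of the boundary into the boundary of the body can be approximated by the boundary values of complete conformal capillary minimal immersions of the once punctured surface. These immersions have finite total curvature and never enter the body. In particular, the boundaries of capillary minimal annuli outside a ball are dense among all closed spherical curves, although only circles occur when the end is embedded. We also prove a Runge theorem for such surfaces. Finally, we answer a question of Yeon by constructing free boundary minimal annuli outside the ball with embedded boundary and an Enneper end.
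\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The classical characterizations of the plane and the catenoid depend on the embeddedness of the ends. A complete minimal surface of finite total curvature in $\R^3$ is a plane if its only end is embedded, and it is a catenoid if it has exactly two ends and both are embedded \cite{S}. Surfaces with immersed ends behave very differently. Pirola \cite{Pi} showed that every punctured compact Riemann surface is the conformal type of a complete minimal surface of finite total curvature. L\'opez \cite{L} and Alarc\'on and L\'opez \cite{AL} proved theorems of Runge type for such surfaces. These results belong to a large approximation theory \cite{AFL}, in which the surfaces are not subject to a boundary condition.

A minimal surface is called capillary if it meets the boundary of a given domain at a constant angle, and it is said to have free boundary if this angle is $\pi/2$. The capillary condition is a well known source of rigidity. Nitsche \cite{N} proved that capillary minimal disks in a ball are flat, and his theorem was extended to space forms by Ros and Souam \cite{RS} and, for free boundary disks, to higher codimension by Fraser and Schoen \cite{FS}. Parise and Zhu \cite{PZ} recently proved that the critical catenoid is the only embedded free boundary minimal annulus in the ball. Immersed annuli which are not rotational were found by Fern\'andez, Hauswirth and Mira \cite{FHM}.

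In this paper we study the exterior problem. Yeon \cite{Y} proved that an immersed capillary minimal annulus outside a ball, with finite total curvature and one embedded end, lies in a plane or a catenoid. In particular its boundary is a circle. Related rigidity theorems for free boundary hypersurfaces are due to Park and Pyo \cite{PP} and Mazet and Mendes \cite{MM}, and Kozyrev \cite{K} obtained exterior free boundary surfaces of every topological type with at least two ends. Yeon also began to examine how much rigidity is left when the single end is not embedded. We show that none is left, for any convex body, any contact angle and any conformal type.

Throughout, $U\subset\R^3$ is a bounded convex domain with smooth boundary and outer unit normal $n$, and $\theta\in(0,\pi)$. We let $M$ be a compact connected Riemann surface with nonempty boundary, we let $p$ be an interior point, and we put
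\[
M^*=M\setminus\{p\}.
\]
Let $K\subset M^*$ be a possibly disconnected domain containing a neighborhood of $\partial M$. A smooth conformal minimal immersion $X:K\to\R^3$ with unit normal $N$ is called an \emph{exterior capillary immersion} if
\[
X(\partial M)\subset\partial U,\qquad X(K\setminus\partial M)\subset\R^3\setminus\overline U,\qquad \langle N,n\rangle=\cos\theta\ \text{ on }\partial M.
\]
Our main result is the following.

\begin{theorem}\label{thm1}
Let $\gamma:\partial M\to\partial U$ be any smooth immersion, and let $r\in\mathbb N$ and $\varepsilon>0$. Then there is a complete and proper exterior capillary immersion $X:M^*\to\R^3$ of finite total curvature such that
\[
\|X-\gamma\|_{C^r(\partial M)}<\varepsilon.
\]
\end{theorem}

When $U$ is a ball and $M$ is a disk, these surfaces satisfy every hypothesis of \cite[Theorem~1.1]{Y} except the embeddedness of the end, and their boundaries are dense among all closed immersed curves of the sphere. The surfaces we obtain are not embedded, and the multiplicity of their end cannot be bounded in general; see Remark~\ref{rmk:mult}.

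The proof has to meet two requirements which holomorphic approximation does not provide. First, the boundary condition has to hold exactly. We regard it as a nonlinear Riemann--Hilbert problem for the spinor form of the Weierstrass data. This problem is elliptic because $\sin\theta\ne0$, and a pole at $p$ removes its cokernel. Here we extend the use of the implicit function theorem for periods in \cite{AF1} to infinitely many conditions. Second, the whole surface has to avoid $U$, whereas Runge's theorem says nothing about the approximating surface far from the set of approximation. We add to the data a term with a pole of high order, which makes the surface follow a family of planes missing $U$ and then escape to infinity. The form of this term comes from the Riemann--Hilbert method for null curves of Alarc\'on and Forstneri\v c \cite{AF2}, developed with Drinovec Drnov\v sek and L\'opez in \cite{ADFL}. There it deforms a compact surface near its boundary. We use it to fill in an entire end in one step, which keeps the total curvature finite.

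The same method gives a Runge theorem. It shows that a compact piece of an exterior capillary surface cannot detect whether the surface has finite total curvature and one end.

\begin{theorem}\label{thm2}
Let $K\subset M^*$ be a smoothly bounded compact domain, possibly disconnected, which contains a neighborhood of $\partial M$ and has connected complement in $M$. Then every exterior capillary immersion of a neighborhood of $K$ is a limit in $C^\infty(K)$ of complete and proper exterior capillary immersions $M^*\to\R^3$ of finite total curvature.
\end{theorem}

Finally we consider the simplest end which is not embedded. As in \cite{Y}, an end is said to be asymptotic to the end of Enneper's surface if, in a conformal coordinate, it differs by a bounded map from a conformal parametrization of the end of a scaled and rotated copy of that surface. Yeon proved that a free boundary annulus outside the ball with such an end cannot have an embedded and weakly convex boundary \cite[Theorem~1.2]{Y}. He expected that examples with embedded boundary exist and left this as an open problem \cite[Remark~4.2]{Y}. We confirm his expectation.

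\begin{theorem}\label{thm3}
There is a one-parameter family of free boundary minimal annuli outside the unit ball, each with finite total curvature, embedded boundary, and one complete end asymptotic to the end of Enneper's surface.
\end{theorem}

The paper is arranged as follows. Section~\ref{sec2} collects the tools which we need. Theorems~\ref{thm1}, \ref{thm2} and~\ref{thm3} are proved in Sections~\ref{sec3}, \ref{sec4} and~\ref{sec5}, respectively.

\section{Preliminaries}\label{sec2}

We begin with the spinor form of the Weierstrass representation. For $\psi=(\psi_1,\psi_2)\in\C^2$ put
\[
\Theta(\psi)=\bigl(\psi_1^2-\psi_2^2,\ i(\psi_1^2+\psi_2^2),\ 2\psi_1\psi_2\bigr).
\]
The map $\Theta$ is a two-sheeted covering from $\C^2\setminus\{0\}$ onto the set of nonzero null vectors of $\C^3$. For $\psi\ne0$ we have $\Theta(\psi)=|\psi|^2(e_1-ie_2)$ with an orthonormal pair $e_1,e_2\in\R^3$, and
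\begin{equation}\label{eq:normal}
N(\psi):=e_1\times e_2=|\psi|^{-2}\bigl(2\re(\bar\psi_1\psi_2),\ 2\im(\bar\psi_1\psi_2),\ |\psi_2|^2-|\psi_1|^2\bigr).
\end{equation}
The map $\psi\mapsto(|\psi|^2,e_1,e_2,N)$ is a local diffeomorphism onto $(0,\infty)\times SO(3)$. Multiplying $\psi$ by a unit complex number rotates this frame about $N$.

Let $\omega$ be a holomorphic $1$-form without zeros, and let $\psi$ be a holomorphic map into $\C^2$. If the real periods of $\Theta(\psi)\omega$ vanish, then
\begin{equation}\label{eq:rep}
X=x+\re\int\Theta(\psi)\,\omega
\end{equation}
is harmonic and weakly conformal. Where $\psi\ne0$, it is a minimal immersion with unit normal $N(\psi)$ and Gauss map $\psi_2/\psi_1$. Hence the total curvature is finite near a puncture at which $\psi$ is meromorphic.

Let $\widehat M$ be the double of $M$, and let $\hat p$ be the mirror image of $p$. The curves $\partial M$ are real analytic in $\widehat M$. Fix a thin open neighborhood $R$ of $M$ in $\widehat M$ which deformation retracts onto $M$. We use the following standard facts.

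\begin{itemize}
\item[(A)] On $R$ there are a holomorphic $1$-form without zeros and a holomorphic function $h_p$ whose only zero is a simple zero at $p$. Every class in $H^1(R,\Z)$ is given by the winding numbers of a holomorphic function without zeros. See \cite[Chapter~3]{Fo} and \cite[Chapter~1]{AFL}.
\item[(B)] There is a linear operator $\mathcal T$ which sends each smooth $(0,1)$-form $f$, with compact support in the interior of $M$, to a function on $R$ with $\bar\partial\mathcal Tf=f$ and $\sup|\mathcal Tf|\le C\sup|f|$. It is given by the Cauchy kernel of Behnke and Stein; see \cite{FFW}.
\item[(C)] Let $E\subset\widehat M\setminus\{p,\hat p\}$ be a compact set such that each component of $\widehat M\setminus E$ contains $p$ or $\hat p$. Every continuous function on $E$ which is holomorphic in its interior is a uniform limit of meromorphic functions on $\widehat M$ with poles only at $p$ and $\hat p$. This is Bishop's form of Mergelyan's theorem \cite{Bi}, followed by Runge's theorem; see \cite{FFW}.
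\item[(D)] Let $\ell_q:\C^2\to\R^2$, $q\in\partial M$, be a smooth family of surjective real linear maps whose kernels are totally real, and let $s\in\mathbb N+\frac12$. Then $\psi\mapsto\ell\psi|_{\partial M}$ is a Fredholm operator from the holomorphic maps $M\to\C^2$ with boundary values in the Sobolev space $H^s$ to $H^s(\partial M,\R^2)$. This follows from the Fredholm property of $\bar\partial$ with the boundary condition $\ker\ell$ \cite[Theorem~C.1.10]{MS}.
\end{itemize}

We call $\omega$ an \emph{admissible form} if it is holomorphic without zeros on $R\setminus\{p\}$ and meromorphic at $p$.

\begin{lemma}\label{lem:spin}
Let $S$ be a compact deformation retract of $M^*$, and let $\Phi$ be a continuous $\C^3$-valued $(1,0)$-form of $M$, defined along $S$, whose values are null and nonzero. Then $\Phi=\Theta(\psi)\omega$ for an admissible form $\omega$ and a continuous map $\psi:S\to\C^2\setminus\{0\}$.
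\end{lemma}

\begin{proof}
Take any admissible form $\omega_0$. The obstruction to lifting $\Phi/\omega_0$ through $\Theta$ is a class in $H^1(S,\Z_2)=H^1(M^*,\Z_2)$. Replacing $\omega_0$ by $h\omega_0$ adds to it the winding numbers of $h$ modulo $2$. By (A), every such class is obtained when $h$ is the product of a power of $h_p$ and a holomorphic function on $R$ without zeros.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}\label{sec3}

We first prescribe the surface along a graph. A \emph{skeleton} is a finite graph $G\subset M^*$ with smooth edges such that $\partial M\subset G$, the remaining edges are transverse to $\partial M$, and $M\setminus G$ is an open disk containing $p$. A skeleton is a deformation retract of $M^*$.

Fix a skeleton $G$, an admissible form $\omega$, and a smooth positively oriented tangent field $\tau$ of $\partial M$ without zeros. For a continuous map $\psi:G\to\C^2\setminus\{0\}$ put $\alpha_\psi=\re(\Theta(\psi)\omega)$, and along $\partial M$ put
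\[
V=\alpha_\psi(\tau),\qquad T=V/|V|,\qquad N=N(\psi),\qquad \nu=N\times T.
\]
For an immersion \eqref{eq:rep}, $T$ is the unit tangent of the boundary and $\nu$ is the inward unit conormal. A \emph{capillary datum} on $G$ is a pair $(X^0,\psi^0)$ of continuous maps $X^0:G\to\R^3$ and $\psi^0:G\to\C^2\setminus\{0\}$, both smooth on $\partial M$, such that $dX^0=\alpha_{\psi^0}$ along every edge and
\begin{equation}\label{eq:cap}
X^0(\partial M)\subset\partial U,\qquad n=\sin\theta\,\nu+\cos\theta\,N\quad\text{on }\partial M.
\end{equation}

Fix $s\in\mathbb N+\frac12$ with $s>r+3$. Let $\mathcal C$ be the Banach space of continuous maps $G\to\C^2$ whose restrictions to $\partial M$ lie in $H^s$. Let $\mathcal M_m$ be the space of maps $M^*\to\C^2$ which are holomorphic in the interior, have boundary values in $H^s$, and have a pole of order at most $m$ at $p$. It is a Hilbert space for the norm of $H^s(\partial M)$. The maximum principle applied to $h_p^m\phi$ gives
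\begin{equation}\label{eq:max}
|\phi|\le C_m\|\phi\|_{H^s(\partial M)}\,|h_p|^{-m}\qquad(\phi\in\mathcal M_m).
\end{equation}
Thus restriction to $G$ includes $\mathcal M_m$ continuously in $\mathcal C$. We put $\mathcal M=\bigcup_m\mathcal M_m$.

\begin{lemma}\label{lem:dense}
The space $\mathcal M$ is dense in $\mathcal C$.
\end{lemma}

\begin{proof}
Let $f\in\mathcal C$. Approximate $f|_{\partial M}$ in $H^s$ by a real analytic map $f_1$. It extends holomorphically to a closed annular neighborhood $A$ of $\partial M$ in $\widehat M$. If $A$ is thin, then $f_1$ is uniformly close to $f$ on $A\cap G$, so it extends continuously to $A\cup G$ and stays close to $f$ on $G$. Now apply (C) to $E=A\cup G$. By the Cauchy estimates, uniform convergence on $A$ implies convergence in $H^s(\partial M)$.
\end{proof}

The next lemma shows that the boundary condition and the period conditions can be restored after any small change of a capillary datum. Fix a point $q_j$ on each component $\Gamma_j$ of $\partial M$.

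\begin{lemma}\label{lem:correct}
Let $(X^0,\psi^0)$ be a capillary datum on $G$. There are an integer $m$, a neighborhood $\mathcal U$ of $\psi^0$ in $\mathcal C$, and Lipschitz maps
\[
\phi:\mathcal U\to\mathcal M_m,\qquad x:\mathcal U\to\R^3,\qquad\text{with }\ \phi(\psi^0)=0,\quad x(\psi^0)=X^0(q_1),
\]
which have the following property. For every $\psi\in\mathcal U\cap\mathcal M$, the map $\psi+\phi(\psi)$ has no zero on $G$, and
\[
X[\psi]=x(\psi)+\re\int_{q_1}\Theta(\psi+\phi(\psi))\,\omega
\]
is single valued on $M^*$ and satisfies \eqref{eq:cap}.
\end{lemma}

\begin{proof}
Let $\varrho$ be the signed distance from $\partial U$, positive outside $U$, and extend $n$ near $\partial U$ by $n=\nabla\varrho$. Choose a smooth $1$-form $\beta_j$ on $\Gamma_j$ with integral $1$. Let $\mathbf x$ denote a list consisting of a point $x_j\in\R^3$ for each $\Gamma_j$ and a point $x_v\in\R^3$ for each vertex $v$ of $G$ not on $\partial M$. We write $\mathcal P$ for the finite dimensional space of such lists. Given $\psi\in\mathcal C$ near $\psi^0$ and $\mathbf x\in\mathcal P$, define
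\[
P_j=\int_{\Gamma_j}\alpha_\psi,\qquad X=x_j+\int_{q_j}(\alpha_\psi-P_j\beta_j)\ \text{ on }\Gamma_j,\qquad X(v)=x_v.
\]
For each edge $e\not\subset\partial M$, running from $e^-$ to $e^+$, put
\[
P_e=\int_e\alpha_\psi-X(e^+)+X(e^-).
\]
Let $\mathbf x^0$ be the list of values of $X^0$. Near $(\psi^0,\mathbf x^0)$ we obtain a smooth map
\[
\mathcal F(\psi,\mathbf x)=\bigl(\varrho(X),\ \langle N,n(X)\rangle-\cos\theta,\ (P_j),\ (P_e)\bigr)
\]
with values in $\mathcal Y=H^{s+1}(\partial M)\times H^s(\partial M)\times\R^k$, for a suitable $k$. It vanishes at $(\psi^0,\mathbf x^0)$. Let $L$ be its derivative at this point, and denote variations by dots. The first two components of $L$ are
\[
L_1=\langle n,\dot X\rangle,\qquad L_2=\langle n,\dot N\rangle+\langle N,Dn(\dot X)\rangle.
\]

We note that at each point of $\partial M$ the real linear map
\begin{equation}\label{eq:iso}
\C^2\to\R^3\times\R,\qquad \dot\psi\mapsto\bigl(\dot V,\langle n,\dot N\rangle\bigr)
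\end{equation}
is an isomorphism. Indeed, $\dot\psi$ corresponds to a change of $|V|$ together with an infinitesimal rotation of the frame $(T,\nu,N)$. If $\dot V=0$, then $\dot\psi$ is a rotation about $T$. A rotation about $T$ with unit speed changes $\langle n,N\rangle$ at the rate $\pm\sin\theta\ne0$.

\emph{Step 1. The map $L:\mathcal C\times\mathcal P\to\mathcal Y$ is onto.} Let $(f_1,f_2,(\pi_j),(\pi_e))\in\mathcal Y$. On $\Gamma_j$ put $Y=f_1n$. By \eqref{eq:iso} there is $\dot\psi\in H^s$ with
\[
\dot V=dY(\tau)+\pi_j\beta_j(\tau),\qquad \langle n,\dot N\rangle=f_2-\langle N,Dn(Y)\rangle.
\]
Take $\dot x_j=Y(q_j)$ and $\dot x_v=0$. Then $\dot P_j=\pi_j$ and $\dot X=Y$, so $L_1=f_1$ and $L_2=f_2$. Extend $\dot\psi$ continuously to $G$. At each point of an edge $e$, the variation of $\alpha_\psi$ on the tangent of $e$ can be any vector of $\R^3$. Hence we can achieve $\dot P_e=\pi_e$ by changing $\dot\psi$ in the interior of $e$.

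\emph{Step 2. The space $L(\mathcal M_0\times\mathcal P)$ is closed and has finite codimension.} It suffices to show that $(L_1,L_2)$ is Fredholm on $\mathcal M_0$. Differentiation along $\tau$ is Fredholm from $H^{s+1}$ to $H^s$, and $\dot\psi\mapsto\dot X$ is compact as a map into $H^s$. Up to a compact operator, $(\tau L_1,L_2)$ is therefore equal to
\[
\ell\dot\psi=\bigl(\langle n,\dot V\rangle,\ \langle n,\dot N\rangle\bigr).
\]
The map $\ell$ is pointwise surjective by \eqref{eq:iso}. Its kernel contains the changes of scale and the rotations about $n$, and since it has dimension $2$ it is spanned by them. If this real plane were not totally real, it would be a complex line containing $\psi^0$, and so it would contain $i\psi^0$. But $i\psi^0$ is a rotation about $N$, and $N\ne\pm n$. Thus the kernel is totally real and (D) applies.

\emph{Step 3.} By Step 1 and Lemma~\ref{lem:dense}, the image of $\mathcal M\times\mathcal P$ is dense in the quotient $\mathcal Y/L(\mathcal M_0\times\mathcal P)$. By Step 2 this quotient has finite dimension. Hence $L$ maps $\mathcal M_m\times\mathcal P$ onto $\mathcal Y$ for some $m$. Apply the implicit function theorem to the equation
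\[
\mathcal F(\psi+\phi,\mathbf x)=0,
\]
with the parameter $\psi\in\mathcal C$ and with the unknown $(\phi,\mathbf x-\mathbf x^0)$ in the orthogonal complement of $\ker L$ in $\mathcal M_m\times\mathcal P$. We get smooth maps $\phi(\psi)$ and $\mathbf x(\psi)$, which are Lipschitz on a small neighborhood $\mathcal U$ of $\psi^0$. Put $x(\psi)=x_1(\psi)$.

The equations $P_j=0$ and $P_e=0$ say that $\alpha_{\psi+\phi}$ has a primitive on $G$ which extends $X$. If $\psi\in\mathcal M$, this form is closed on $M^*$, and hence exact because $M^*$ retracts onto $G$. The other two equations give $X(\partial M)\subset\partial U$ and $\langle N,n\rangle=\cos\theta$. Then $\langle T,n\rangle=0$ and $\langle\nu,n\rangle=\pm\sin\theta$. The sign is positive when $\mathcal U$ is small.
\end{proof}

By \eqref{eq:cap}, the function $\varrho\circ X[\psi]$ vanishes on $\partial M$ and has a positive inward derivative there. Consequently, among maps which send $\partial M$ into $\partial U$, the property of sending the rest of a compact piece of $M^*$ outside $\overline U$ is preserved by small $C^1$ perturbations. The same holds along the edges of $G$, since they are transverse to $\partial M$.

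The map $X[\psi]$ may still enter $U$ or have branch points away from $G$. The following lemma removes both defects.

\begin{lemma}\label{lem:end}
In the situation of Lemma~\ref{lem:correct}, let $\psi\in\mathcal U\cap\mathcal M$, and put $\psi^1=\psi+\phi(\psi)$ and $X^1=X[\psi]$. Let $S\supset G$ be a compact set such that $M\setminus S$ is an open disk containing $p$. Suppose that $\psi^1$ has no zero on $S$ and that $X^1(S\setminus\partial M)$ is disjoint from $\overline U$. Then there are complete and proper exterior capillary immersions $X_k:M^*\to\R^3$ of finite total curvature which converge to $X^1$ in $H^{s+1}(\partial M)$ and in $C^1$ on a neighborhood of $S$.
\end{lemma}

\begin{proof}
Let $z$ be a conformal map of $M\setminus S$ onto the unit disk with $z(p)=0$. By the hypotheses and the preceding observation, there is $\rho_0<1$ such that all zeros of $\psi^1$, and all interior points which $X^1$ sends into $\overline U$, lie in $\{|z|<\rho_0\}$.

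\emph{Step 1. A family of planes missing $U$.} Choose $\rho\in(\rho_0,1)$. For $|z|=\rho$, let $v(z)$ be the unit vector pointing to $X^1(z)$ from the nearest point of $\overline U$. It depends continuously on $z$, and by convexity
\[
\langle X^1(z),v(z)\rangle>\sup_{y\in U}\langle y,v(z)\rangle.
\]
The fibers of $N:\C^2\setminus\{0\}\to\mathrm S^2$ are connected, so $v$ lifts to a continuous map of the circle into $\C^2\setminus\{0\}$. Approximate the lift by a Laurent polynomial $\eta(z)$. After adding a small generic constant vector, we may assume that $\eta$ has no zero in $\C\setminus\{0\}$ and that $\det(\psi^1,\eta)$ does not vanish identically. The zeros of this determinant are isolated. Changing $\rho$ slightly, we therefore find $\kappa,\delta>0$ and an annulus
\[
A=\{\rho-\delta\le|z|\le\rho+\delta\}\subset\{\rho_0<|z|<1\}
\]
on which
\begin{equation}\label{eq:planes}
\det(\psi^1,\eta)\ne0,\qquad \operatorname{dist}\bigl(X^1(z)+\Pi(z),U\bigr)\ge\kappa.
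\end{equation}
Here $\Pi(z)=N(\eta(z))^\perp=\{\re(\lambda\Theta(\eta(z)))\mid\lambda\in\C\}$.

\emph{Step 2. The perturbation.} Put $\rho'=\rho+\delta$ and $\sigma=\rho/\rho'<1$. For a large integer $k$ put
\[
w=(\rho/z)^k.
\]
Below, the constants $C$ and $c>0$ and the large exponent $l$ are independent of $k$. Let $\chi$ be a smooth function with compact support in $\{|z|<1\}$ which equals $1$ on $\{|z|\le\rho'\}$, and define
\[
u_k=\chi\eta w-\mathcal T(\eta w\,\bar\partial\chi).
\]
Then $u_k\in\mathcal M$. Since $|w|\le\sigma^k$ for $|z|\ge\rho'$, (B) shows that the second term is $O(\sigma^k)$ on $R$. It is holomorphic near $\partial M$, so $\|u_k\|_{\mathcal C}\le C\sigma^k$. For large $k$ we can thus define
\[
X_k=X[\psi+u_k],\qquad \psi_k=\psi+u_k+\phi(\psi+u_k).
\]
The map $X_k$ is single valued and satisfies \eqref{eq:cap}. Since $\phi$ and $x$ are Lipschitz, $X_k\to X^1$ in $H^{s+1}(\partial M)$. By \eqref{eq:max} we also have
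\begin{equation}\label{eq:outer}
|\psi_k-\psi^1|+|X_k-X^1|\le C\sigma^k\qquad\text{on }M\setminus\{|z|<\rho'\},
\end{equation}
and
\begin{equation}\label{eq:inner}
\psi_k=\eta w+\xi_k,\qquad |\xi_k-\psi^1|\le C\sigma^k|z|^{-l}\qquad\text{for }0<|z|\le\rho'.
\end{equation}
By \eqref{eq:outer}, $X_k\to X^1$ in $C^1$ on $M\setminus\{|z|<\rho'\}$. So for large $k$ the map $X_k$ is an immersion on this set and sends its points off $\partial M$ outside $\overline U$.

\emph{Step 3. There are no branch points.} On $A$ we have $\det(\psi_k,\eta)=\det(\xi_k,\eta)$, which is nonzero for large $k$ by \eqref{eq:planes} and \eqref{eq:inner}. For $0<|z|\le\rho-\delta$ we have $|\eta|\ge c|z|^l$ and $|\xi_k|\le C|z|^{-l}$. Moreover, for each fixed $j$,
\begin{equation}\label{eq:dom}
\inf_{0<|z|\le\rho-\delta}\frac{|z|^j|w|}{k}\longrightarrow\infty\qquad(k\to\infty).
\end{equation}
Hence $|\eta w|>|\xi_k|$ there. Thus $\psi_k$ has no zeros, and $X_k$ is an immersion.

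\emph{Step 4. The position of the surface.} Write $\Theta(\eta)\omega=a(z)\,dz/z$. The map $a$ is holomorphic and nonzero for $0<|z|\le\rho'$, its values are null, and it is meromorphic at $0$. Hence $|a|$ is comparable to a fixed integer power of $|z|$, and $|za'|\le C|a|$. Since $\Theta$ is quadratic, \eqref{eq:inner} gives
\[
\bigl(\Theta(\psi_k)-\Theta(\psi^1)\bigr)\omega=\bigl(aw^2+b_k\bigr)\frac{dz}z,\qquad |b_k|\le C|z|^{-l}\bigl(|w|+\sigma^k\bigr).
\]
We integrate along the radial segment from $\rho'z/|z|$ to $z$. For a fixed real $j$, for $\mu\in\{1,2\}$ and for large $k$, we have
\[
\int_{|z|}^{\rho'}t^{-j}\Bigl(\frac\rho t\Bigr)^{\mu k}\frac{dt}t\le\frac2k\,|z|^{-j}|w|^\mu.
\]
In the main term we first integrate by parts, using
\[
aw^2\frac{dz}z=-\frac{d(aw^2)}{2k}+\frac{za'w^2}{2k}\,\frac{dz}z.
\]
Put
\[
E_k(z)=-\frac{\re(aw^2)}{2k}\in\Pi(z).
\]
Since $a$ is null, $|E_k|=|a||w|^2/(2\sqrt2\,k)$. Together with \eqref{eq:outer} at the initial point, these estimates yield
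\begin{equation}\label{eq:pos}
|X_k-X^1-E_k|\le C\Bigl(\frac{|E_k|}k+\frac{|z|^{-l}|w|}k+\sigma^k|z|^{-l}\Bigr)\qquad(0<|z|\le\rho').
\end{equation}

On $A$ we have $|w|\le C\sqrt{k|E_k|}$, so the right side of \eqref{eq:pos} is at most $C(1+|E_k|)/\sqrt k$. On the other hand, \eqref{eq:planes} and the boundedness of $U$ give
\[
\operatorname{dist}(X^1+E_k,U)\ge\max\{\kappa,\ |E_k|-C\}\ge c\,(1+|E_k|).
\]
Thus $X_k(A)$ is disjoint from $\overline U$ for large $k$.

For $0<|z|\le\rho-\delta$ we have $|X^1|\le C|z|^{-l}$ and $|E_k|\ge c|z|^l|w|^2/k$. By \eqref{eq:dom} and \eqref{eq:pos}, for large $k$,
\[
|X_k|\ge\frac12|E_k|\ge\frac{c\,|z|^l|w|^2}{2k}.
\]
The last expression tends to infinity uniformly as $k\to\infty$, so this part of the surface also avoids $\overline U$. For fixed large $k$ it tends to infinity as $z\to0$. Hence $X_k$ is proper, and therefore complete.

The total curvature is finite because $\psi_k$ is meromorphic at $p$. Finally, $X_k$ is of class $C^3$ up to $\partial M$. In coordinates which flatten $\partial U$, the surface is locally a graph which solves a smooth elliptic equation with a smooth oblique boundary condition. By Schauder theory the surface is smooth up to the boundary, and so is its conformal parametrization $X_k$.
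\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm1}]
Choose finitely many disjoint smooth arcs in $M^*$ which meet $\partial M$ only at their endpoints, transversally, and which cut the interior of $M$ into one open disk. Together with $\partial M$ they form a skeleton $G$.

On $\partial M$ put $X^0=\gamma$ and
\[
T=\frac{d\gamma(\tau)}{|d\gamma(\tau)|},\qquad \nu=\sin\theta\,n+\cos\theta\,n\times T.
\]
Then $N=T\times\nu$ satisfies \eqref{eq:cap}. Define a null $(1,0)$-form $\Phi$ along $\partial M$ by $\Phi(\tau)=|d\gamma(\tau)|(T-i\nu)$.

Let $e$ be one of the arcs, and let $\xi$ be a tangent field of $e$ without zeros. By \eqref{eq:cap}, the vector $\re\Phi(\xi)$ points out of $U$ at the initial point of $e$ and into $U$ at the final point. Since $\R^3\setminus\overline U$ is connected, we can extend $X^0$ to an immersion of $e$ which has these initial and final velocities and maps the interior of $e$ outside $\overline U$. Choose a continuous field $Y$ along $e$, orthogonal to $dX^0(\xi)$ and of the same length, which equals $-\im\Phi(\xi)$ at the endpoints. Extend $\Phi$ over $e$ by $\Phi(\xi)=dX^0(\xi)-iY$.

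By Lemma~\ref{lem:spin} we can write $\Phi=\Theta(\psi^0)\omega$, and $(X^0,\psi^0)$ is a capillary datum. Apply Lemma~\ref{lem:correct} to it. By Lemma~\ref{lem:dense} there are $\psi\in\mathcal U\cap\mathcal M$ arbitrarily close to $\psi^0$. As $\psi\to\psi^0$, the maps $X[\psi]$ converge to $X^0$ in $H^{s+1}(\partial M)$ and in $C^1$ along each arc. So we can choose $\psi$ such that
\[
\|X[\psi]-\gamma\|_{C^r(\partial M)}<\varepsilon/2,\qquad X[\psi](G\setminus\partial M)\cap\overline U=\emptyset.
\]
Lemma~\ref{lem:end} with $S=G$ now gives the required immersion.
\end{proof}

\begin{remark}\label{rmk:mult}
The multiplicity of the end cannot be bounded in Theorem~\ref{thm1}. Consider a free boundary annulus outside the unit ball, parametrized on $0<|z|\le1$, whose end has multiplicity $\mu$. Its conformal factor is $O(|z|^{-\mu-1})$, so its Hopf differential $Q\,dz^2$ has a pole of order at most $\mu+1$. The function $z^2Q$ is real on $|z|=1$. By reflection, it restricts there to a trigonometric polynomial of degree at most $\mu-1$. The geodesic curvature of the boundary in the sphere is a nowhere vanishing multiple of this polynomial \cite[(4.3)]{Y}. Hence it changes sign at most $2\mu-2$ times.
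\end{remark}

\begin{remark}
We used the smoothness of $\partial U$ only near the image of $\gamma$, and we never used that $\theta$ is constant. So the theorem also holds for curves on the faces of the bounded convex domains of \cite[Theorem~1.3]{Y}, and for any smooth function $\theta:\partial M\to(0,\pi)$.
\end{remark}

\section{Proof of Theorem~\ref{thm2}}\label{sec4}

We apply the lemmas of the previous section to a larger set $S$.

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $X^0$ be the given immersion. Enlarge $K$ slightly inside the domain of $X^0$. It is then enough to approximate $X^0$ uniformly on $K$ and in $H^{s+1}(\partial M)$, for arbitrarily large $s$. Indeed, the Schauder estimates for harmonic functions then give convergence in $C^r$ on the original set.

Since $M\setminus K$ is connected, we can cut it into an open disk containing $p$ by finitely many disjoint smooth arcs which meet $K$ transversally at their endpoints. Let $S$ be the union of $K$ and these arcs. It is a deformation retract of $M^*$. On $K$ put $\Phi=2\partial X^0$. Extend $X^0$ and $\Phi$ over the arcs as in the proof of Theorem~\ref{thm1}, so that the arcs are mapped outside $\overline U$. By Lemma~\ref{lem:spin}, $\Phi=\Theta(\psi^0)\omega$ on $S$. The map $\psi^0$ is holomorphic in the interior of $K$ and smooth up to $\partial M$.

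Collapsing $K$ from its inner boundary, we obtain a skeleton $G\subset S$. The restriction of $(X^0,\psi^0)$ to $G$ is a capillary datum, and we apply Lemma~\ref{lem:correct} to it.

We claim that there are $\psi\in\mathcal M$ which converge to $\psi^0$ uniformly on $S$ and in $H^s(\partial M)$. Let $\chi$ be a smooth function on $M$ which equals $1$ near $\partial M$ and is supported in a thin collar contained in $K$. Then
\[
f=\chi\psi^0-\mathcal T(\psi^0\bar\partial\chi)\in\mathcal M_0.
\]
Near $\partial M$ the difference $\psi^0-f$ equals $\mathcal T(\psi^0\bar\partial\chi)$, so it extends holomorphically across $\partial M$. Apply (C) to this difference on the union of $S$ and a thin closed annular neighborhood of $\partial M$. Adding $f$ to the approximating maps proves the claim.

For these $\psi$ we have $\phi(\psi)\to0$ in $\mathcal M_m$. By \eqref{eq:max}, $\psi+\phi(\psi)\to\psi^0$ uniformly on $S$. Since $S$ is connected, $X[\psi]\to X^0$ in $C^1$ on $K$ and along the arcs, and also in $H^{s+1}(\partial M)$. Hence the hypotheses of Lemma~\ref{lem:end} hold when $\psi$ is close enough to $\psi^0$, and that lemma completes the proof.
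\end{proof}

\begin{remark}
Theorem~\ref{thm1} provides an exterior capillary immersion of a collar of $\partial M$, and $K$ may have further components. Therefore every compact immersed minimal disk in $\R^3\setminus\overline U$ is a smooth limit of pieces of complete exterior capillary annuli of finite total curvature.
\end{remark}

\section{Proof of Theorem~\ref{thm3}}\label{sec5}

We use the implicit function theorem again, but now the pole of the Weierstrass data is prescribed. The surfaces are obtained by opening a small hole at the center of Enneper's surface and rescaling.

\begin{proof}[Proof of Theorem~\ref{thm3}]
We work on $\{|\zeta|\ge1\}$, with the puncture at $\zeta=\infty$ and with $\omega=d\zeta$. Consider the data
\[
\psi_1=1+\sum_{j\ge0}a_j\zeta^{-4j},\qquad \psi_2=\varepsilon\zeta+\sum_{j\ge1}b_j\zeta^{1-4j},
\]
where $\varepsilon,a_j,b_j$ are real and $\sum16^j|a_j|+\sum16^j|b_j|<\infty$. The series converge for $|\zeta|\ge\frac12$. The exponents in $\psi_1^2$, $\psi_2^2$ and $\psi_1\psi_2$ are congruent to $0$, $2$ and $1$ modulo $4$, so none of these functions has a residue. Let $F_1$, $F_2$ and $F_3$ be the primitives of $\psi_1^2$, $\psi_2^2$ and $2\psi_1\psi_2$ without constant term. Then \eqref{eq:rep} defines a map $X=(x_1,x_2,x_3)$ with
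\[
x_1-ix_2=F_1-\overline{F_2},\qquad x_3=\re F_3.
\]
By \eqref{eq:normal}, the free boundary conditions $|X|=1$ and $\langle X,N\rangle=0$ on $\zeta=e^{it}$ are the equations $\mathcal G_1=\mathcal G_2=0$, where
\begin{align*}
\mathcal G_1&=|F_1-\overline{F_2}|^2+(\re F_3)^2-1,\\
\mathcal G_2&=2\re\bigl(\bar\psi_1\psi_2(F_1-\overline{F_2})\bigr)+\bigl(|\psi_2|^2-|\psi_1|^2\bigr)\re F_3.
\end{align*}
Counting exponents modulo $4$, we see that
\[
\mathcal G_1=\sum_{j\ge0}c_j\cos4jt,\qquad \mathcal G_2=\sum_{j\ge1}d_j\cos(4j-2)t.
\]
Fourier series with the norm $\sum2^{|k|}|\hat f(k)|$ form a Banach algebra, and so do those with the additional weight $1+|k|$. Hence $(\mathcal G_1,\mathcal G_2)$ is a continuous polynomial map of $(\varepsilon,a,b)$ into the Banach space with the norm
\[
\sum16^j(1+j)|c_j|+\sum16^j|d_j|.
\]
It vanishes at the origin, where $X$ parametrizes the exterior of the unit disk in the horizontal plane. Its derivative there with respect to $(a,b)$ is
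\[
c_j=\frac{4a_j}{1-4j},\qquad d_j=2\Bigl(1+\frac1{4j-2}\Bigr)b_j,
\]
which is an isomorphism. So for small $\varepsilon$ the equations have a solution $(a(\varepsilon),b(\varepsilon))=O(\varepsilon)$, which depends analytically on $\varepsilon$.

Let $\varepsilon>0$ be small. Then $\psi_1$ has no zeros, so $X$ is a conformal minimal immersion. It is analytic across the boundary and has finite total curvature. Its boundary is $C^1$-close to the equator, and hence is embedded.

Put $\lambda=1+a_0$, and let $X_E$ be the immersion with the data $(\lambda,\varepsilon\zeta)$. It is a copy of Enneper's surface scaled by $\lambda^3/\varepsilon$. The functions
\[
F_1-\lambda^2\zeta,\qquad F_2-\tfrac13\varepsilon^2\zeta^3,\qquad F_3-\lambda\varepsilon\zeta^2
\]
contain only negative powers of $\zeta$, and so
\begin{equation}\label{eq:enneper}
|X-X_E|\le C\varepsilon/|\zeta|\qquad(|\zeta|\ge1).
\end{equation}
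Thus the end is complete and asymptotic to the end of Enneper's surface.

It remains to check that the surface stays outside the ball. For $\zeta=\rho e^{it}$ we compute
\[
|X_E|^2=\lambda^4\rho^2+\frac{\varepsilon^4\rho^6}9+\frac{\lambda^2\varepsilon^2\rho^4}3\bigl(2-\cos^22t\bigr)\ge\lambda^4\rho^2.
\]
Together with \eqref{eq:enneper}, this gives $|X|>1$ for $\rho\ge2$. For $1\le\rho\le2$ the map $X$ is $C^1$-close to its value at $\varepsilon=0$, so $\partial_\rho|X|>0$. Since $|X|=1$ on $\rho=1$, we get $|X|>1$ for all $\rho>1$. This completes the proof.
\end{proof}

\begin{remark}
The derivative of $\mathcal G_2$ with respect to $\varepsilon$ at the origin is $\cos2t$. Hence $b_1=-\varepsilon/3+O(\varepsilon^2)$, and the height of the boundary curve is $\frac43\varepsilon\cos2t+O(\varepsilon^2)$. Its geodesic curvature in the sphere therefore changes sign exactly four times. These are the four boundary umbilic points which every such example must have by \cite[Remark~4.2]{Y}.
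\end{remark}

\end{document}
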